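# The Exact Minimax Risks of Adaptive Compressed Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $s$-sparse vector in $\mathbb R^p$ is observed through $m\sim\kappa s\log(p/s)$ sequentially designed linear measurements in white Gaussian noise. We determine, with exact constants, what the best adaptive procedure achieves. For localization we find the limiting minimax risk as an explicit function of the number of measurements, the total precision budget, and the budget of a single component. For estimation from a design whose columns have squared norm at most $\Gamma$, the minimax squared error is asymptotic to
$$\frac{2s\log(p/s)}{\Gamma}\ \max_{0\le c\le 1/\kappa}\,(1-\kappa c)\Big(\frac{\sinh c}{c}\Big)^2 .$$
The maximum equals one exactly when $\kappa\ge0.348\ldots$. Thus $0.35\,s\log(p/s)$ adaptive measurements are as good as observing all $p$ components directly, while every non-adaptive design of that size has more than three times the risk. The lower bounds rest on a new exponentially strong converse for the many-user Gaussian multiple-access channel with feedback.

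## I. Introduction

Sequential design can reveal sparse signals that a fixed design cannot see. Haupt, Castro and Nowak [1] proved this for direct observations of the components. Their Distilled Sensing procedure localizes signals of any diverging amplitude, whereas a fixed design needs amplitude of order $\sqrt{\log p}$. They singled out two directions for further work: lower bounds valid for every sensing procedure, and adaptivity with measurements that are linear combinations of the components. This paper treats both, with sharp constants.

Let $x\in\mathbb R^p$ have at most $s$ non-zero components, and write $L=\log(p/s)$. Logarithms are natural. We observe
$$y_t=\langle a_t,x\rangle+w_t,\qquad t=1,\dots,m,\tag{1}$$
where the $w_t$ are independent $\mathcal N(0,1)$ variables. The vector $a_t$ may depend on $y_1,\dots,y_{t-1}$ and on an independent random seed. We study two problems:

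- *Localization*: find the support of $x$.
- *Estimation*: approximate $x$ in squared error.

The precision spent on component $i$ is $\gamma_i=\sum_t a_{t,i}^2$. For every seed and every sequence of observations we require
$$\sum_{i=1}^p\gamma_i\le R,\qquad \max_i\gamma_i\le\Gamma.\tag{2}$$
The first constraint is the budget of [1], where each $a_t$ has a single non-zero entry. The second is the column normalization customary in sparse regression. It models a limit on the exposure of one location, or on the material available from one specimen. Taking $\Gamma=R$ removes it. Taking $R=p\Gamma$ removes any benefit from moving precision between components.

Under the total budget alone, the orders of magnitude are known. Arias-Castro, Candès and Davenport [2] showed that the minimax squared error is at least a constant times $sp/R$. Castro [3] proved lower bounds for detection and localization, and Malloy and Nowak [4] analyzed sequential tests that match such bounds. The compressive procedure of [5] attains the optimal order of amplitude with $O(sL)$ measurements, and fewer measurements suffice in a related model [6]. Fano-type bounds for adaptive designs appear in [7]. These procedures gain by concentrating precision on a few components. The results do not give the exact dependence on $m$, nor the value of adaptivity when precision cannot be concentrated.

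Our main contribution is the exact limiting minimax risk of both problems when $m$ is at least a constant times $sL$. The answers reveal a second source of gain, distinct from distillation. It is available even when every component has the same budget, and it is unbounded as $m/(sL)$ decreases.

That gain has an information-theoretic origin. Support recovery resembles communication over a multiple-access channel [8], and adaptivity corresponds to feedback. Our refinement step adapts the feedback codes of Schalkwijk and Kailath [9], Ozarow [10] and Kramer [11]. The function $(\sinh c/c)^2$ comes from the many-user limit of Kramer's sum rate. Sula, Gastpar and Kramer [12] proved that rate optimal for vanishing error probability, using the dependence-balance idea of Hekstra and Willems [13].

Such a converse does not determine our risks. The least favorable signals are in general only partly recoverable, and the recovered part depends on the data. We therefore prove a converse that survives conditioning on an event of exponentially small probability, uniformly in the number of users. To our knowledge this converse and the two risk formulas are new.

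Section II recalls the limits of non-adaptive designs. Section III states the results and Section IV proves them. Section V tabulates the constants, and Section VI lists what remains open. The appendices contain the non-adaptive bounds and an auxiliary lemma.

## II. Review of Non-adaptive Localization and Estimation

**Definition II.1.** Let $S$ be the support of $x$ and $\hat S$ an estimate of it. The false-discovery and non-discovery proportions are
$$\mathrm{FDP}=\frac{|\hat S\setminus S|}{\max(|\hat S|,1)},\qquad \mathrm{NDP}=\frac{|S\setminus\hat S|}{|S|}.$$

**Definition II.2.** Let $\mathcal X(s,\mu)$ be the set of vectors with exactly $s$ non-zero components, each at least $\mu>0$. The minimax risks are
$$\mathcal R_{\rm loc}=\inf\sup_{x\in\mathcal X(s,\mu)}\mathbb E[\mathrm{FDP}+\mathrm{NDP}],\qquad 
\mathcal R_{\rm est}=\inf\sup_{\|x\|_0\le s}\mathbb E\|\hat x-x\|^2 .$$
The infima run over all procedures obeying (1) and (2). A superscript "na" restricts them to non-adaptive, possibly random, designs.

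Throughout, $s\to\infty$ and $p/s\to\infty$. If every component is observed once with precision $\Gamma$, the minimax squared error is $(1+o(1))\,2sL/\Gamma$ [14]. Gaussian designs attain the same constant when $m$ is much larger than $s\log p$ [15]. With fewer measurements a fixed design pays a penalty.

**Theorem II.3.** Let $m/(sL)\to\kappa\in(0,\infty)$ and put $c=1/\kappa$.

(i) If $\mathcal R^{\rm na}_{\rm loc}\to0$, then $\displaystyle\liminf\frac{\mu^2\min(\Gamma,R/p)}{2L}\ge\frac{e^{2c}-1}{2c}$.

(ii) If $\kappa<2$, then $\displaystyle\liminf\frac{\mathcal R^{\rm na}_{\rm est}}{2sL/\Gamma}\ge\frac{\kappa^2}{4}\big(e^{2/\kappa-1}-1\big)$.

This follows from the standard channel-capacity argument (compare [8], [16]). Appendix A gives the proof.

## III. Main Results: Adaptive Localization and Estimation

Define
$$\Psi(c)=\Big(\frac{\sinh c}{c}\Big)^2,\qquad 
\Psi_K(c)=\Psi(c)\,\frac{2c/K}{1-e^{-2c/K}} .$$
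The function $\Psi$ increases from $\Psi(0)=1$ to infinity. Let $C(r)=\Psi^{-1}(r)$ for $r\ge1$ and $C(r)=0$ for $r<1$, with $C(\infty)=\infty$. Note that $\Psi_1(c)=(e^{2c}-1)/(2c)$, and that $\Psi_K/\Psi\to1$ uniformly on bounded sets as $K\to\infty$. We use the convention $\infty\cdot0=0$.

Our procedures first split the components at random into buckets, so that most non-zero components are alone in their buckets. With $O(s)$ measurements they select the promising buckets and estimate their amplitudes. Almost all measurements are then spent by Algorithm 1, which locates the non-zero components of $K$ buckets at once.

Algorithm 1 cycles through the rows of a Hadamard matrix. It always measures the combination of position errors that has gone longest without being measured. That combination has larger variance than the average one, so the errors of different buckets add coherently.

---

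**Algorithm 1: Refinement.**

*Input:* disjoint buckets $\mathcal B_1,\dots,\mathcal B_K$ of size at most $N$, where $K$ is a power of two; non-zero amplitude estimates $\hat u_1,\dots,\hat u_K$; a rate $c>0$; constants $\varepsilon$ and $Q$.

*Initialize:* Give the elements of each bucket distinct labels $\theta_i\in\{0,\frac1N,\dots,\frac{N-1}N\}$. Let $h_0,h_1,\ldots$ cycle through an orthonormal basis of $\mathbb R^K$ with entries $\pm K^{-1/2}$. Put
$$g=e^{c/K},\quad\lambda=1-e^{-2c},\quad P=2c\Psi_K(c),\quad T=\lceil(1+\tfrac\varepsilon4)KL/c\rceil,\quad\hat\theta_0=0\in\mathbb R^K.$$

*For $t=0,\dots,T-1$:*

1. For $i\in\mathcal B_j$ compute $z_{t,i}=g^t(\theta_i-\hat\theta_{t,j})$.
2. Set $a_{t,i}=h_{t,j}z_{t,i}/\hat u_j$ if $|z_{t,i}|\le Q(t+1)$ and $\sum_{t'\le t}z_{t',i}^2\le(1+\frac\varepsilon4)TP$. Set all other entries of $a_t$ to zero.
3. Observe $y_t$ and put $\hat\theta_{t+1}=\hat\theta_t+\lambda g^{-t}y_th_t$.

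*Output:* from each $\mathcal B_j$, an element whose label is nearest to $\hat\theta_{T,j}$.

---

**Theorem III.1 (Localization).** Suppose that
$$\frac m{sL}\to\kappa\in(0,\infty],\qquad\frac{\mu^2\Gamma}{2L}\to r\in[0,\infty],\qquad\frac{\mu^2R}{2p}\to\rho\in[0,\infty],$$
and that $(\kappa,r)\ne(\infty,1)$. Then
$$\mathcal R_{\rm loc}\ \longrightarrow\ \max\big\{e^{-\rho},\ 1-\kappa\,C(r)\big\}.$$
The limit is approached by procedures that use $O(p\log p)$ arithmetic operations and have arbitrarily small expected FDP.

**Theorem III.2 (Estimation).** Suppose that $m/(sL)\to\kappa\in(0,\infty]$ and $R\ge p\Gamma$. Then
$$\mathcal R_{\rm est}=\big(M(\kappa)+o(1)\big)\frac{2sL}{\Gamma},\qquad M(\kappa)=\max_{0\le q\le1}\,(1-q)\,\Psi(q/\kappa).$$
In particular, $M(\kappa)=1$ if and only if
$$\kappa\ \ge\ \kappa_0:=\max_{c>0}\frac{1-1/\Psi(c)}{c}=0.348\ldots$$

Theorem III.1 identifies two bottlenecks that do not interact. The term $e^{-\rho}$ is the cost of distillation, and for direct sampling it goes back in essence to [3], [4]. With $\kappa=r=\infty$ the theorem gives the localization guarantee of [1] and its converse.

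The second term is new. When $\rho=\infty$ and $\kappa<\infty$, the risk tends to zero exactly when $r\ge\Psi(1/\kappa)$. Below this threshold the recoverable fraction of the support is linear in the number of measurements. Even when $R=p\Gamma$, the threshold is smaller than the non-adaptive one by a factor of at least $2c/(1-e^{-2c})$, where $c=1/\kappa$.

Theorem III.2 says that compression costs nothing, to first order, once $m\ge\kappa_0sL$. As $\kappa\to0$ we have $M(\kappa)\sim\kappa^3e^{2/\kappa-1}/8$. By Theorem II.3, adaptivity then reduces the risk by a factor of at least $(2-o(1))/\kappa$.

## IV. Analysis

We first prove four lemmas for the lower bounds and one for Algorithm 1. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $h$ for differential entropy, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

### A. Lower Bounds: The Information in One Measurement

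We use Talagrand's inequality [17]. For any law $\nu$ on $\mathbb R$ there is a coupling of $Z'\sim\nu$ and $Z\sim\mathcal N(0,1)$ with
$$\mathbb E(Z'-Z)^2\le2\,\mathrm{KL}\big(\nu\,\|\,\mathcal N(0,1)\big).\tag{3}$$
In particular, $(\mathbb EZ')^2$ obeys the same bound.

The first lemma shows that a measurement can be very informative about the whole signal only if it is also informative about the separate parts. It allows the noise to be slightly non-Gaussian and to depend on the signal. Transport has been used to compare channel outputs before, for example in [18].

**Lemma IV.1.** Let $W=(W_1,\dots,W_k)$ take finitely many values, with any joint law. Let $X_j$ be a real function of $W_j$, and let $X=\sum_jX_j$. Let $Y$ be a real random variable with
$$\delta:=\mathbb E\,\mathrm{KL}\big(\mathrm{law}(Y\mid W)\,\|\,\mathcal N(X,1)\big)<\infty .$$
Put $I=I(W;Y)$, $J=\sum_jI(W_j;Y)$ and $V=\sum_j\mathbb EX_j^2$. Then
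$$2\sinh\big((I-\delta-\sqrt{2\delta})_+\big)\le\sqrt{2VJ}+4\sqrt{2\delta}.$$

*Proof.* Let $\epsilon=\sqrt{2\delta}$ and $Z'=Y-X$. Applying (3) conditionally on $W$ gives a standard normal $Z$, independent of $W$, with $\|Z'-Z\|_2\le\epsilon$. Let $\tilde Y=X+Z$, with density $f$ and distribution function $F$. Put $\tilde I=I(X;\tilde Y)=h(\tilde Y)-h(Z)$.

*Step 1: $I\le\tilde I+\delta+\epsilon$.* Define
$$\iota(x,y)=\log\frac{\varphi(y-x)}{f(y)}=xy-\frac{x^2}2-\log\mathbb E\,e^{Xy-X^2/2}.$$
This function is concave in $y$, with derivative $x-\mathbb E[X\mid\tilde Y=y]$. Hence
$$I\le\mathbb E\,\mathrm{KL}\big(\mathrm{law}(Y\mid W)\,\|\,f\big)=\delta+\mathbb E\,\iota(X,Y)\le\delta+\tilde I+\mathbb E\big[(X-\mathbb E[X\mid\tilde Y])(Y-\tilde Y)\big].$$
The last term is at most $\epsilon$, because $\|X-\mathbb E[X\mid\tilde Y]\|_2\le\|X-\tilde Y\|_2=1$.

*Step 2: a normal variable correlated with $X$.* Let $\mathcal T=\Phi^{-1}\circ F$ and $G=\mathcal T(\tilde Y)$, so that $G\sim\mathcal N(0,1)$. The Gaussian isoperimetric function $\varphi\circ\Phi^{-1}$ is concave. Jensen's inequality therefore gives
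$$f(y)=\mathbb E\big[(\varphi\circ\Phi^{-1})(\Phi(y-X))\big]\le\varphi(\mathcal T(y)).$$
Thus $\mathcal T'=f/(\varphi\circ\mathcal T)$ takes values in $(0,1]$. The variable $U=-\log\mathcal T'(\tilde Y)$ is non-negative, and $\mathbb EU=h(\tilde Y)-h(G)=\tilde I$.

Since $|\mathcal T(y)-y|\le\max|X|$, Gaussian integration by parts applies to both $\mathcal T$ and $\mathcal T^{-1}$. It yields
$$\mathbb E[ZG]=\mathbb E\,\mathcal T'(\tilde Y)=\mathbb Ee^{-U},\qquad\mathbb E[\tilde YG]=\mathbb E\,(\mathcal T^{-1})'(G)=\mathbb Ee^{U}.$$
Subtracting, and using the convexity of $\sinh$ on $[0,\infty)$, we obtain
$$\mathbb E[XG]=2\,\mathbb E\sinh U\ge2\sinh\tilde I .$$

*Step 3: passage from $\tilde Y$ to $Y$.* Since $\delta<\infty$, the distribution function $F_Y$ of $Y$ is continuous. So $G'=\Phi^{-1}(F_Y(Y))$ is standard normal. By the rearrangement inequality,
$$\mathbb E[\psi(Y)G']\ge\mathbb E[\psi(Y)G]$$
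for every non-decreasing $\psi$ with $\psi(Y)\in L^2$.

Taking $\psi=\mathcal T$, and recalling that $\mathcal T$ is 1-Lipschitz, gives
$$\|\mathcal T(Y)-G'\|_2\le\|\mathcal T(Y)-G\|_2\le\|Y-\tilde Y\|_2\le\epsilon .$$
Hence $\|G'-G\|_2\le\min(2,2\epsilon)$. Taking $\psi(y)=y$, and using $X=Y-Z'$, gives
$$\mathbb E[X(G'-G)]\ge-\|Z'\|_2\,\|G'-G\|_2\ge-(1+\epsilon)\min(2,2\epsilon)\ge-4\epsilon .$$

*Step 4: correlation requires information.* The variable $G'$ is standard normal and is a function of $Y$. Applying (3) to its conditional law given $W_j$ shows that
$$\mathbb E\big(\mathbb E[G'\mid W_j]\big)^2\le2I(W_j;G')\le2I(W_j;Y).$$
By the Cauchy–Schwarz inequality,
$$\mathbb E[XG']=\sum_j\mathbb E\big[X_j\,\mathbb E[G'\mid W_j]\big]\le\sqrt{2VJ}.$$

Steps 2–4 give $2\sinh\tilde I\le\sqrt{2VJ}+4\epsilon$. Step 1 and $\tilde I\ge0$ complete the proof. ∎

The next lemma is the strong converse. The device of conditioning on successful decoding is borrowed from change-of-measure arguments such as [19].

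**Lemma IV.2.** Let $W_1,\dots,W_k$ be independent and uniform on sets of size $N$. For $t\le m$ let
$$Y_t=\sum_{j=1}^kX_{t,j}+w_t,$$
where $X_{t,j}$ is a function of $(W_j,Y_1,\dots,Y_{t-1})$ and the $w_t$ are independent standard normal variables, independent of $W$. Assume that $\sum_tX_{t,j}^2\le\mathcal E$ always holds, for each $j$. Suppose some function of $(Y_1,\dots,Y_m)$ equals $W$ with probability $e^{-m\delta}>0$. Then $c=(k\log N)/m$ satisfies
$$2\sinh\big((c-\delta-\sqrt{2\delta})_+\big)\le c\,\sqrt{\frac{2\mathcal E}{\log N}}+4\sqrt{2\delta}.$$

*Proof.* Let $\mathbb P$ be the law of $(W,Y_1,\dots,Y_m)$, and let $\mathbb Q$ be this law conditioned on correct decoding. Then $\mathrm{KL}(\mathbb Q\|\mathbb P)=m\delta$.

Under $\mathbb Q$, apply Lemma IV.1 to $Y_t$ conditionally on $Y_1,\dots,Y_{t-1}$. Let $\bar I,\bar J,\bar V,\bar\delta$ be the averages of the four quantities in that lemma, taken over the past and over $t$. The chain rule for divergence gives
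$$m\delta=\big(k\log N-H_{\mathbb Q}(W)\big)+m\bar\delta .$$
Under $\mathbb Q$ the observations determine $W$, so $m\bar I=H_{\mathbb Q}(W)$. Therefore $\bar I-\bar\delta=c-\delta$ and $\bar\delta\le\delta$. Moreover,
$$m\bar J=\sum_jI_{\mathbb Q}(W_j;Y_1,\dots,Y_m)\le k\log N=mc,\qquad \bar V\le\frac{k\mathcal E}m=\frac{c\,\mathcal E}{\log N}.$$
The function $u\mapsto\sinh(u_+)$ is convex and non-decreasing. The functions $\sqrt{VJ}$ and $\sqrt\delta$ are concave. Averaging the inequalities of Lemma IV.1 proves the claim. ∎

**Lemma IV.3.** Assume the hypotheses of Theorem III.1 and fix $B\ge1$. Consider any procedures that always output a set with $|\hat S|\le Bs$. Then
$$\liminf\ \max_{|S|=s}\ \mathbb E_{x=\mu\mathbf 1_S}\,\mathrm{NDP}\ \ge\ \max\{e^{-\rho},\,1-\kappa C(r)\}.$$

*Proof.* **(a) The bound $e^{-\rho}$.** This part follows the method of [3]. Choose a uniform $(s-1)$-set $S'$ and a uniform index $i\notin S'$. Let $\mathbb P_0$ be the joint law of $S'$, $i$, the seed and the data when $x=\mu\mathbf 1_{S'}$. Let $\mathbb P_1$ be the same law when $x=\mu\mathbf 1_{S'\cup\{i\}}$.

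Under $\mathbb P_0$ the index $i$ is independent of the seed and data, given $S'$. Therefore
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_1)=\frac{\mu^2}2\mathbb E_0\gamma_i\le\frac{\mu^2R}{2(p-s+1)},\qquad\alpha:=\mathbb P_0(i\in\hat S)\le\frac{Bs}{p-s+1}=O(e^{-L}).$$
The number $\nu=\mathbb P_1(i\notin\hat S)$ is the average of $\mathbb E\,\mathrm{NDP}$ over all supports. By data processing,
$$\mathrm{KL}(\mathbb P_0\|\mathbb P_1)\ge(1-\alpha)\log(1/\nu)-h_2(\alpha),$$
where $h_2$ is the binary entropy. Hence $\liminf\nu\ge e^{-\rho}$.

**(b) The case $r<1$.** Under $\mathbb P_1$,
$$\log\frac{d\mathbb P_1}{d\mathbb P_0}=\mu\sum_ta_{t,i}w_t+\frac{\mu^2\gamma_i}2 .$$
The first term is a martingale with variance at most $\mu^2\Gamma=O(L)$. The second is at most $(r+o(1))L$. For $r<r'<1$ it follows that
$$\mathbb P_1(i\in\hat S)\le e^{r'L}\alpha+o(1)\to0 .$$

**(c) The case $1\le r<\infty$ and $\kappa C(r)<1$.** This is the only remaining case in which the second bound is positive, and here $\kappa<\infty$. Fix $q$ with $\kappa C(r)<q<1$.

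Take $s$ disjoint blocks of $N=\lfloor p/s\rfloor$ indices. Let $S$ consist of independent uniform elements $W_1,\dots,W_s$, one from each block. It suffices to show that
$$\mathbb P(|\hat S\cap S|\ge qs)<e^{-s}$$
for all large $p$. Suppose this fails along a subsequence, and put $k=\lceil qs\rceil$.

There are at most $e^s$ sets of $k$ blocks. So for some fixed such set $\mathcal J$, the event that $W_j\in\hat S$ for all $j\in\mathcal J$ has probability at least $e^{-2s}$. Let $n_j$ be the number of elements of $\hat S$ in block $j$, and guess $W_j$ uniformly among them. Since $\prod_{j\in\mathcal J}n_j\le e^{Bs}$, all $k$ guesses are correct with probability at least $e^{-(B+2)s}$.

Fix the seed, the randomness of the guesses, and the variables $W_j$ with $j\notin\mathcal J$, at values that preserve this lower bound. Put
$$Y_t=y_t-\mu\sum_{j\notin\mathcal J}a_{t,W_j}.$$
The sequences $(Y_1,\dots,Y_t)$ and $(y_1,\dots,y_t)$ determine one another. Lemma IV.2 therefore applies with
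$$X_{t,j}=\mu a_{t,W_j},\qquad\mathcal E=\mu^2\Gamma,\qquad\delta\le(B+2)s/m\to0,\qquad c\to q/\kappa .$$
In the limit it gives $\sinh(q/\kappa)\le\sqrt r\,q/\kappa$, that is, $\Psi(q/\kappa)\le r$. This contradicts $q>\kappa C(r)$. ∎

**Lemma IV.4.** Fix $\delta\in(0,1)$ and $\mu>0$. From any support estimate $\hat S$ one can compute a set $\hat S'$, of size at most $s/\delta^2$, such that
$$\mathrm{FDP}(\hat S)+\mathrm{NDP}(\hat S)\ge(1-\delta)\,\mathrm{NDP}(\hat S')$$
for every $x=\mu\mathbf 1_S$ with $|S|=s$. From any estimate $\hat x$ one can compute a set $\hat S'$, with the same size bound, such that for all these $x$
$$\|\hat x-x\|^2\ge(1-\delta)^2s\mu^2\,\mathrm{NDP}(\hat S').$$

*Proof.* If $|\hat S|>s/\delta^2$, then $\mathrm{FDP}\ge1-\delta$ and we take $\hat S'=\emptyset$. Otherwise we take $\hat S'=\hat S$.

For the second claim, project $\hat x$ onto the ball of radius $\mu\sqrt s$, which does not increase the error. Let $\hat S'$ be the set of indices where the projection exceeds $\delta\mu$. ∎

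### B. The Output of the Refinement Procedure

**Lemma IV.5.** Fix $K$, $\varepsilon\in(0,1)$ and a compact set of rates in $(0,\infty)$. There are positive constants $Q,A,\eta$ such that the following holds for all these rates, all large $L$, and $L^3\le N\le e^L$.

(i) Algorithm 1 takes at most $(1+\varepsilon)KL/c$ measurements. It spends precision at most $(1+\varepsilon)\,2L\Psi_K(c)/\hat u_j^2$ on each component of $\mathcal B_j$, and at most $AN/\hat u_j^2$ on all of $\mathcal B_j$.

(ii) Suppose each $\mathcal B_j$ contains exactly one non-zero component, and that its value $u_j$ satisfies $|u_j/\hat u_j-1|\le\eta$. Then the algorithm returns all $K$ of these components with probability at least $1-\varepsilon$.

*Proof.* (i) The number of measurements is $T$. By the second test in Step 2, a component of $\mathcal B_j$ receives precision at most $(1+\varepsilon/4)TP/(K\hat u_j^2)$. This gives the first two bounds.

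At time $t$, at most $2QN(t+1)g^{-t}+1$ labels of a bucket pass the first test. Each receives precision at most $Q^2(t+1)^2/\hat u_j^2$. The sum over $t<T$ is $O(N+T^3)/\hat u_j^2=O(N)/\hat u_j^2$.

(ii) Let $e_t\in\mathbb R^K$ collect the values $z_{t,i}$ of the $K$ non-zero components, and let $D=\mathrm{diag}(u_j/\hat u_j)$. As long as these components pass both tests,
$$e_{t+1}=g\big(\mathrm{Id}-\lambda h_th_t^{\top}D\big)e_t-g\lambda w_th_t,\qquad\|e_0\|\le\sqrt K.\tag{4}$$
We study the Gaussian process defined by (4) for all $t$, and show that with high probability it passes the tests.

First let $D=\mathrm{Id}$. In the basis $h_0,\dots,h_{K-1}$ the coordinates of $e_t$ evolve independently. Each is multiplied by $g$ at every step. Once per period, just before this multiplication, it is replaced by $e^{-2c}$ times itself minus $\lambda w_t$. The transition matrix over one period is therefore $e^{-c}\,\mathrm{Id}$.

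The limiting variance $v$ of a coordinate about to be measured solves $v=e^{2c}(e^{-4c}v+\lambda^2)$, so $v=e^{2c}-1$. A coordinate that will be measured $l$ steps later has limiting variance $vg^{-2l}$. Consequently,
$$\lim_{t\to\infty}\mathrm{Var}(e_{t,j})=\frac vK\sum_{l=0}^{K-1}g^{-2l}=\frac{4\sinh^2c}{K(1-e^{-2c/K})}=P .$$

The coefficients of (4) are continuous in $(c,D)$. For small $\eta$ and $\|D-\mathrm{Id}\|\le\eta$, the transition matrix over a period thus has norm at most $e^{-c/2}$. Uniformly in such $(c,D)$, we then have three properties:

- The mean of $e_t$ decays exponentially in $t$.
- $\mathrm{Cov}(e_t,e_{t'})$ is bounded and decays exponentially in $|t-t'|$.
- $\mathrm{Cov}(e_t)$ converges exponentially to a periodic limit that is continuous in $(c,D)$.

Decrease $\eta$ until the diagonal entries of this limit are at most $(1+\varepsilon/8)P$. Then $\sum_{t<T}e_{t,j}^2$ has mean at most $(1+\varepsilon/8)TP+O(1)$. Its variance is $O(T)$, by the formula for Gaussian fourth moments. So the second test fails with probability $O(1/T)$.

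The first test fails with probability at most $\sum_tO(1)/(Q^2(t+1)^2)$, which is below $\varepsilon/2$ for large $Q$. Finally, the error of $\hat\theta_{T,j}$ is
$$g^{-T}|e_{T,j}|\le e^{-\varepsilon L/4}\,|e_{T,j}|/N .$$
This is smaller than $1/(2N)$ for all $j$ with probability $1-o(1)$. ∎

Both upper bounds use a uniformly random partition of the indices into $d^2s$ buckets of nearly equal size, where $d\ge2$ is an integer constant. The largest size is $N=\lceil p/(d^2s)\rceil$, which satisfies the hypothesis of Lemma IV.5 for large $L$. A given non-zero component shares its bucket with another one with probability at most
$$\frac{(s-1)(N-1)}{p-1}\le\frac1{d^2}.\tag{5}$$
We write $u$ for the sum of the signal over a bucket. Measuring a bucket *with precision $\gamma$* means using $\sqrt\gamma$ times its indicator vector. The symbol $o_d(1)$ denotes a quantity, independent of $p$ and $x$, that tends to zero as $d\to\infty$ with the other constants fixed.

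### C. Proof of Theorem III.1

The lower bound follows from Lemmas IV.3 and IV.4 on letting $\delta\to0$.

For the upper bound, rescale so that $\mu=1$, and put $q^*=\min\{1-e^{-\rho},\kappa C(r)\}$. If $q^*=0$, output the empty set. Otherwise fix $0<q<q^*$. By using only part of the resources, we may assume that $\kappa,r,\rho$ are finite, with $q<q^*$ still true.

Choose $\rho_1<\rho$ with $1-e^{-\rho_1}>q$. Choose $c$ with $q/\kappa<c<C(r)$, and $K$ with $\Psi_K(c)<r$. Let $\varepsilon\le1/2$ be so small that
$$(1+\varepsilon)\Psi_K(c)<(1-\varepsilon)^2r,\qquad(1+\varepsilon)q<\kappa c.\tag{6}$$
Take $A$ and $\eta\le\varepsilon$ from Lemma IV.5.

**Distillation.** Measure each bucket up to $d^2$ times with precision $1/d$. After $n$ observations of the bucket, form
$$\Lambda_n=\sum_{l\le n}\Big(\frac{y_l}{\sqrt d}-\frac1{2d}\Big).$$
Discard the bucket as soon as $\Lambda_n\le-\rho_1$. If it survives all $d^2$ steps, measure it once more with precision $d$, obtaining $\hat u\sim\mathcal N(u,1/d)$.

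**Refinement.** Select any $k=K\lfloor qs/K\rfloor$ survivors with $\hat u\ge1-\varepsilon$. Split them into groups of $K$, and run Algorithm 1 on each group. Output the $k$ indices returned. Output the empty set instead if there are too few such survivors, or if the next measurement would at any time exceed the budget $R$.

**The sequential test.** The increments of $\Lambda_n$ are $\mathcal N((u-\frac12)/d,\,1/d)$. If $u\ge1$, then $e^{-\Lambda_n}$ is a supermartingale, so the bucket is discarded with probability at most $e^{-\rho_1}$.

If $u=0$ and $d\ge4\rho_1$, the bucket survives with probability at most $\mathbb P(\Lambda_{d^2}>-\rho_1)\le e^{-d/32}$. Let $\tau\le d^2$ be the number of steps taken on this empty bucket. The overshoot is at most the largest absolute increment, so Wald's identity gives
$$\frac{\mathbb E\tau}{2d}=-\mathbb E\Lambda_\tau\le\rho_1+\frac1{2d}+\sqrt{\frac{2\log(2d^2)}d}.$$
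Thus each component of an empty bucket receives expected precision at most $2\rho_1+o_d(1)$ during distillation, including the possible final measurement.

**Budgets.** Distillation takes $O(s)$ measurements and spends at most $2d$ on any component. By (6) and Lemma IV.5(i), the constraints $m$ and $\Gamma$ always hold for large $p$.

Distillation of the non-empty buckets and refinement together spend at most $(2d+4A)sN=o_d(1)\,p$. Given the partition, the amounts spent per component of different empty buckets are independent and bounded. By the law of large numbers, the total precision is at most $(2\rho_1+o_d(1))p$ with probability $1-o(1)$. For large $d$, the rule protecting $R$ is therefore triggered with probability $o(1)$. We analyze the run without it.

**Errors.** Call a survivor *good* if it contains exactly one non-zero component and $|\hat u-u|\le\eta/2$. A good survivor has $\hat u\ge1-\varepsilon$ and $|u/\hat u-1|\le\eta$.

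By (5), with probability at least $1-1/d$ there are at least $(1-1/d)s$ buckets containing exactly one non-zero component. Each becomes a good survivor independently, with probability at least $1-e^{-\rho_1}-o_d(1)$. For large $d$ there are thus at least $k$ good survivors, with probability $1-o_d(1)-o(1)$.

The expected number of survivors that are not good is at most
$$s\Big(d^{-2}+d^2e^{-d/32}+\mathbb P\big(|w_1|>\eta\sqrt d/2\big)\Big)=o_d(1)\,s .$$
Each spoils at most one group. Every other group fails with probability at most $\varepsilon$. The expected number of wrong outputs is therefore at most $\varepsilon k+o_d(1)s$. Uniformly over $\mathcal X(s,1)$, this gives
$$\mathbb E\,\mathrm{FDP}\le\varepsilon+o_d(1)+o(1),\qquad\mathbb E\,\mathrm{NDP}\le1-q+\varepsilon+o_d(1)+o(1).$$
Let $d\to\infty$, then $\varepsilon\to0$, then $q\uparrow q^*$. Each index takes part in $O(L)$ steps, which gives the operation count. ∎

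### D. Proof of Theorem III.2

Rescale so that $\Gamma=2L$. We must show that $\mathcal R_{\rm est}/s\to M(\kappa)$. The characterization of $M(\kappa)=1$ is immediate from the definition of $M$.

**Lower bound.** Apply Lemmas IV.3 and IV.4 with $\mu^2=r$. They give
$$\liminf\mathcal R_{\rm est}/s\ge r\,(1-\kappa C(r)),$$
provided $(\kappa,r)\neq(\infty,1)$. For finite $\kappa$, take $r=\Psi(q/\kappa)$ and maximize over $q$. For $\kappa=\infty$, let $r\uparrow1$.

**Upper bound.** Since $M(\kappa)=1$ for large $\kappa$, we may assume $\kappa<\infty$. Fix $0<\kappa'<\kappa$ and $b>1$, and choose constants in the following order.

1. Choose $c_0>0$ and $K$ with $\Psi_1(c_0)\le b^{1/4}$ and $\Psi_K\le b^{1/4}\Psi$ on $(0,1/\kappa']$.
2. Choose $\varepsilon,\delta\in(0,1)$ with $\varepsilon<1-b^{-1/2}$ and $\varepsilon+(1+\varepsilon)(\kappa'+\delta/c_0)<\kappa$.
3. Take $H_0$ from Lemma B.1 for this $\varepsilon$, and put $H=H_0/\varepsilon$.
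4. Put $\varepsilon_1=\min\{\varepsilon,\varepsilon/H,b^{1/4}-1\}$. Apply Lemma IV.5 with parameter $\varepsilon_1$, to single buckets at rate $c_0$ and to groups of $K$ at rates in $[\delta/\kappa',1/\kappa']$. Take $\eta\le\min\{1,b-\sqrt b\}$ valid for both.

The procedure has four stages.

*Pilot.* Compute the estimate $\hat x^0$ of Lemma B.1. Let $S_0$ be its support, and let $x'$ be $x$ with the entries in $S_0$ set to zero. The next two stages give weight zero to $S_0$, so they measure $x'$.

*Selection.* Measure each of the $d^2s$ random buckets once with precision $\sqrt L$. Rank the resulting estimates so that $|\hat u_{(1)}|\ge|\hat u_{(2)}|\ge\cdots$. Let $k$ be the largest integer in $[1,s]$ with
$$\hat u_{(k)}^2\ge b\,\Psi\Big(\frac k{\kappa's}\Big),\tag{7}$$
or $k=0$ if there is none. Select the first $k$ buckets.

*Refinement.* Run Algorithm 1 at rate $c_0$ on each of the first $\min(k,\lceil\delta s\rceil)$ buckets separately. Run it on the other selected buckets in groups of $K$, at rate $c=k/(\kappa's)$. Fewer than $K$ buckets are left over; treat these separately at rate $c_0$. Let $\hat S$ be the set of indices returned.

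*Final observations.* Observe each component in $S_0\cup\hat S$ directly with precision $\varepsilon L$, and use these observations as its estimate. Estimate all other components by zero.

**Budgets.** The number of measurements is at most
$$\big[\varepsilon+(1+\varepsilon)(\kappa'+\delta/c_0)+o(1)\big]sL\le m .$$
By (7) and the choice of constants, refinement spends at most $2L/\sqrt b$ on any component. So for large $L$,
$$\gamma_i\le2\varepsilon L+\sqrt L+2L/\sqrt b\le2L .$$

**Risk.** The final observations contribute at most $2s/(\varepsilon L)=o(s)$. The remaining loss is $\sum_{i\notin\hat S}(x'_i)^2\le\|x'\|^2$. Since $\|x'\|\le\|\hat x^0-x\|$, the event $\|x'\|^2>Hs$ contributes at most $H_0s/H=\varepsilon s$. We now condition on the pilot and assume $\|x'\|^2\le Hs$.

Call a bucket *good* if it contains at most one non-zero entry of $x'$ and $|\hat u-u|\le\eta/2$. Let $n_b$ be the number of bad buckets. By (5), $\mathbb En_b\le(d^{-2}+o(1))s$, and each non-zero entry lies in a bad bucket with probability at most $d^{-2}+o(1)$. Consequently, the entries in bad buckets contribute $(o_d(1)+o(1))s$ to the risk. By Markov's inequality, so does the event $n_b>\delta s/2$.

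Assume $n_b\le\delta s/2$. At least $\delta s/2$ of the first $\lceil\delta s\rceil$ buckets are good, so one of these has $u^2\le2H/\delta$. Every good bucket of rank greater than $\lceil\delta s\rceil$ therefore satisfies
$$u^2\le H_1:=\big(\sqrt{2H/\delta}+2\big)^2 .$$
A selected good bucket has $|\hat u|\ge1$. It is thus non-empty and meets the hypothesis of Lemma IV.5(ii). The entry of a good bucket can be lost in three ways.

- *Its group contains a bad bucket.* At most $Kn_b$ entries are affected, and their buckets have rank greater than $\lceil\delta s\rceil$. The loss is at most $Kn_bH_1$.

- *Algorithm 1 fails on good buckets.* The expected loss is at most $\varepsilon_1Hs\le\varepsilon s$.

- *It is not selected.* At least $k-n_b$ non-zero entries lie in selected buckets, so at most $s-k+n_b$ entries are affected. If $k=s$, the loss is at most $n_bH_1$. If $k<s$, then (7) fails at $k+1$. Since $\eta\le b-\sqrt b$ and $\Psi\ge1$, every affected entry has $u^2\le b^2\Psi((k+1)/(\kappa's))$. The loss is then at most
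$$b^2(s-k+n_b)\,\Psi\Big(\frac{k+1}{\kappa's}\Big)\le b^2sM(\kappa')+b^2(n_b+1)\Psi(1/\kappa').$$

Adding the contributions, uniformly over all $s$-sparse $x$,
$$\mathbb E\|\hat x-x\|^2\le\big(b^2M(\kappa')+2\varepsilon+o_d(1)+o(1)\big)s .$$
Let $d\to\infty$, then $\varepsilon\to0$, then $b\downarrow1$ and $\kappa'\uparrow\kappa$. Since $M$ is continuous, the theorem follows. ∎

## V. Numerical Illustration

The table evaluates the formulas of Sections II and III for $R=p\Gamma$; it does not report simulations. Localization entries are thresholds for $\mu^2\Gamma/(2L)$. Estimation entries are risks in units of $2sL/\Gamma$, the risk of observing every component directly. The adaptive values are exact limits, and the non-adaptive values are lower bounds.

| $\kappa$ | Localization, adaptive | Localization, non-adaptive | Estimation, adaptive | Estimation, non-adaptive |
|---|---|---|---|---|
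| 2 | 1.09 | $\ge1.71$ | 1 | $\ge1$ |
| 1 | 1.38 | $\ge3.19$ | 1 | $\ge1$ |
| 0.5 | 3.29 | $\ge13.3$ | 1 | $\ge1.19$ |
| 0.35 | 9.22 | $\ge52.8$ | 1 | $\ge3.38$ |
| 0.25 | 46.5 | $\ge372$ | 2.95 | $\ge17.1$ |

At $\kappa_0$ the least favorable signal changes abruptly. For $\kappa>\kappa_0$ its components lie just below the level $\mu^2\Gamma=2L$, and almost none can be found. For $\kappa$ slightly below $\kappa_0$, their squared amplitudes are about three times as large. Any one of them could be found, but the measurements suffice for only about two thirds.

## VI. Concluding Remarks

Adaptivity helps sparse recovery in two separate ways. Distillation moves precision away from the null components. Feedback makes the contributions of the non-zero components add coherently, which requires no movement of precision. Theorems III.1 and III.2 quantify these effects exactly and show that no procedure achieves more.

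Several questions remain. Our results do not cover $m=o(sL)$. Our lower bounds apply to designs with entries bounded by one, with $\Gamma=m$, but Algorithm 1 uses larger entries, so the exact risks for such designs are not determined here. Theorem III.1 assumes positive components, as in [1], whereas Theorem III.2 allows arbitrary signs.

Finally, the pilot stage of Theorem III.2 uses an exhaustive search. It is needed only to control arbitrarily large amplitudes, and it can be omitted for signals with $\|x\|^2=O(sL/\Gamma)$. An efficient replacement would make the whole estimator run in polynomial time.

## Appendix A. Thresholds for Non-adaptive Recovery

We prove Theorem II.3. Let $x=\mu\mathbf 1_S$ with $S$ a uniform $s$-set, and condition on the seed. Put $\bar\Gamma=\min(\Gamma,R/p)$. Since $\mathrm{Var}\langle a,x\rangle\le\mu^2(s/p)\|a\|^2$, the Gaussian entropy bound and Jensen's inequality give
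$$I(S;y)\le\frac m2\log\Big(1+\frac{s\mu^2\bar\Gamma}m\Big).$$

For a fixed set $\hat S$ of size at most $Bs$, comparison with sampling with replacement [20] gives $\mathbb E\,e^{L|\hat S\cap S|}\le(1+B)^s$. The Donsker–Varadhan inequality then shows that every estimator with $|\hat S|\le Bs$ satisfies
$$L\,\mathbb E|\hat S\cap S|\le I(S;y)+s\log(1+B).$$
So if $\mu^2\bar\Gamma/(2L)\to\bar r<\infty$ along a subsequence, then along it
$$1-\mathbb E\,\mathrm{NDP}\le\frac\kappa2\log\Big(1+\frac{2\bar r}\kappa\Big)+o(1).$$

Part (i) now follows from Lemma IV.4. For part (ii), take $\mu^2=2rL/\Gamma$ with $r=\frac\kappa2(e^{2/\kappa-1}-1)$. Then $\mathbb E\,\mathrm{NDP}\ge\kappa/2-o(1)$, and Lemma IV.4 gives the claim. ∎

## Appendix B. Auxiliary Material

**Lemma B.1.** For each $\varepsilon\in(0,1)$ there is a constant $H_0$ with the following property. For all large $s$ and $L$, there is a fixed design with at most $\varepsilon sL$ rows and squared column norms at most $\varepsilon L$, and an $s$-sparse estimator $\hat x^0$, such that
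$$\sup_{\|x\|_0\le s}\mathbb E\|\hat x^0-x\|^4\le H_0s^2 .$$

*Proof.* Let $n=\lfloor\varepsilon sL\rfloor$, and let $\mathsf A$ be an $n\times p$ matrix of independent standard normal entries. There are at most $e^{3sL}$ sets $U$ of $2s$ columns. For each of them, the standard Gaussian bound on the operator norm gives
$$\mathbb P\big(\|\mathsf A_U\|>\sqrt n+\sqrt{2s}+\tau\big)\le e^{-\tau^2/2}.$$
Take $\tau^2=8sL$. With probability $1-o(1)$, all these norms are at most $\omega\sqrt n$, where $\omega\ge1$ depends only on $\varepsilon$.

For a unit vector $v$ and $0<\zeta<1/2$, the Chernoff bound gives
$$\mathbb P\big(\|\mathsf Av\|\le2\zeta\sqrt n\big)\le(2\zeta\sqrt e)^n .$$
The unit sphere on each $U$ has a $(\zeta/\omega)$-net of size $(3\omega/\zeta)^{2s}$. For a sufficiently small $\zeta=\zeta(\varepsilon)$, a union bound over all these nets produces a matrix with
$$\zeta\sqrt n\,\|v\|\le\|\mathsf Av\|\le\omega\sqrt n\,\|v\|\qquad\text{whenever }\|v\|_0\le2s .$$

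Use the design $\mathsf A_0=\mathsf A\sqrt{\varepsilon L}/(\omega\sqrt n)$. Let $\hat x^0$ minimize $\|y-\mathsf A_0v\|$ over $s$-sparse $v$. Comparing with $v=x$ gives
$$\|\mathsf A_0(\hat x^0-x)\|\le2\max_U\|\Pi_Uw\|,$$
where $\Pi_U$ projects onto the span of the columns in $U$. Gaussian concentration gives
$$\mathbb P\Big(\max_U\|\Pi_Uw\|>\sqrt{2s}+\tau\Big)\le e^{3sL-\tau^2/2},$$
so this maximum has fourth moment $O(s^2L^2)$. The lemma follows because
$$\|\mathsf A_0(\hat x^0-x)\|^2\ge(\zeta/\omega)^2\varepsilon L\,\|\hat x^0-x\|^2 .\qquad∎$$
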